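# One-bit quantization attains the entropy bound on an almost uniform grid

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bounded bandlimited function can be approximated by low-pass filtering a sequence of signs, λ of them per Nyquist interval. The best known error is about $2^{-0.102\lambda}$, while entropy rules out only errors below $2^{-\lambda}$. We show that the entropy bound is attained once the pulse times receive a fixed, periodic, exponentially small perturbation. In this setting we determine the optimal exponent for every amplitude and every finite symmetric alphabet, uniformly over all signals and all times. On the exactly uniform grid we raise the one-bit exponent from 0.102 to 0.2966, and we obtain the asymptotically optimal exponent $K-O(\log K)$ for $K$ bits.

## 1. The problem and the results

Wang [15] asks how fast the error of coarsely quantized Fourier measurements decays with oversampling, and proves polynomial decay. Huynh and Saab [8] later obtained exponential decay for structured measurements. The question behind this line of work is whether oversampling with a coarse alphabet can be as efficient as an optimal encoder. We study it in its original setting of bandlimited functions.

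For $0<\mu<1$, let $\mathcal X_\mu$ be the class of real continuous functions with $\|f\|_\infty\le\mu$ and spectrum in $[-\pi,\pi]$. For $\Omega>1$, an *Ω-kernel* is a real Schwartz function φ whose Fourier transform equals 1 on $[-\pi,\pi]$ and vanishes outside $[-\Omega\pi,\Omega\pi]$. Let $\mathcal A\subset[-1,1]$ be finite, symmetric and contain $\pm1$. For offsets $\xi=(\xi_n)_{n\in\mathbb Z}$, put

$$
E(\lambda,\xi)=\sup_{f\in\mathcal X_\mu}\ \inf_{q\in\mathcal A^{\mathbb Z}}\ \sup_{t\in\mathbb R}\left|f(t)-\frac1\lambda\sum_n q_n\,\varphi\Big(t-\frac{n+\xi_n}{\lambda}\Big)\right|.
$$

The classical model is $\xi=0$. As usual, exponents are quoted in the limit $\Omega\downarrow1$.

**Previous results.** For $\mathcal A=\{\pm1\}$ and $\xi=0$, Daubechies and DeVore [4] proved superpolynomial decay. Güntürk [7] obtained $2^{-0.076\lambda}$ for small μ. Deift, Güntürk and Krahmer [5] improved the exponent to 0.102, which is the best value I know of; see [9] for a recent account.

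No exponent above 1 is possible [2, 7]. Krahmer and Ward [11] lowered this limit to $h_2(\frac{1+\mu}2)$, where $h_2$ is binary entropy. Whether the entropy limit can be reached is recorded as open in [3, 5]. Noise shaping at random or periodically interleaved times was studied in [10, 12], with polynomial error bounds.

**New results.** Let $h_{\mathcal A}(\mu)$ be the largest entropy, in bits, of a distribution on $\mathcal A$ with mean μ. This function is even, concave and continuous. For one bit it equals $h_2(\frac{1+\mu}2)$.

**Theorem 1 (the optimal exponent).**

(a) Fix an Ω-kernel and $0<\alpha<h_{\mathcal A}(\mu)/\Omega$. There is $\eta>0$ such that, for every sufficiently large λ, some sequence ξ of period $O(\lambda^2)$ satisfies
$$0\le\xi_n\le2^{-\eta\lambda}\qquad\text{and}\qquad E(\lambda,\xi)\le2^{-\alpha\lambda}.$$

(b) For all offsets with $|\xi_n|\le1$ and all Schwartz kernels of integral 1, both allowed to depend on λ,
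$$E(\lambda,\xi)\ge2^{-(h_{\mathcal A}(\mu)+o(1))\lambda}.$$

The offsets do not depend on the signal, all pulses have equal weight, and the decoder receives no side information. In particular, one-bit quantization reaches the Krahmer–Ward exponent at every amplitude. For small amplitudes it reaches every exponent below 1.

**Theorem 2 (the exact grid).** Let $\xi=0$ and fix an Ω-kernel. A greedy ΣΔ modulator gives $E(\lambda,0)\le2^{-\alpha\lambda}$ for all large λ in each of the following cases.

(a) $\mathcal A=\{\pm1\}$, σ is a positive integer with $\cosh(\pi/\sqrt\sigma)<2-\mu$, and $\alpha\Omega<\pi^2/(8\sigma\ln2)$. For $\mu\le0.058$ one may take $\sigma=6$, which gives the exponent $0.2966\ldots$

(b) $\mathcal A$ has $2^K$ equally spaced levels, and $\alpha\Omega<K-\frac12\log_2K-C_\mu$, where $C_\mu$ depends only on μ.

Theorem 1(a) is an existence result and gives no efficient encoder. I do not prove it with $\xi=0$. On the exact grid, the one-bit exponent for small amplitudes remains between 0.2966 and 1.

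**Method.** The low-frequency content of a block of about $\lambda^2$ symbols is a vector of dimension $O(\lambda)$. With random offsets, we show that the attainable vectors fill a small ball at the optimal resolution. A ΣΔ modulator running on a small fraction of the symbols then steers any signal into these balls.

The combination of almost full entropy with an independent source of Fourier decay comes from Shmerkin's work on Bernoulli convolutions [14]. Completing an almost-covering by random translates goes back to Rogers [13]. Random perturbations are known to create interior points of self-similar sets on the line [1, 6]. Here the dimension grows, and no constant factor may be lost in the entropy.

**Conventions.** From now on logarithms are natural, λ is large, and constants $C$ do not depend on λ. We use Bernstein's inequality $\|g'\|_p\le b\|g\|_p$ for functions with spectrum in $[-b,b]$.

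Let $\mathcal B_\lambda$ denote the real Schwartz functions with spectrum in $[-\pi/\lambda,\pi/\lambda]$. For fixed $t$, the function $G(s)=\lambda^{-1}\varphi(t-s/\lambda)$ lies in $\mathcal B_{\lambda/\Omega}$ and has $\|G'\|_1\le C$. With $y(s)=f(s/\lambda)$, the reproducing and sampling formulas read
$$f(t)=\int Gy=\sum_nG(n)y(n).\tag{1}$$

## 2. The exact grid

For a power series, $\|\cdot\|_1$ denotes the sum of the absolute values of its coefficients.

**Lemma 3.** Let $F$ be a real power series with $F(0)=1$ and $\|F-1\|_1<\gamma$. Suppose that
$$|F(e^{-\zeta})|\le C\exp(-2c_0\operatorname{Re}\zeta^{-1})\quad\text{whenever }\operatorname{Re}\zeta^{-1}\ge1.\tag{2}$$
For $0<c<c_0$ and large λ, there is a real series $H=\sum_{j\ge0}H_jz^j$ with $H_0=1$, $\|H-1\|_1\le\gamma$, and
$$\sum_n\Big|\sum_jH_jG(n+j)\Big|\le e^{-c\lambda}\|G'\|_1\qquad(G\in\mathcal B_\lambda).$$

*Proof.* Fix $c'\in(c,c_0)$. Choose $\varepsilon>0$ and a finitely supported symmetric probability measure $m$ such that
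$$U(s)=\int\frac{dm(x)}{s+\varepsilon-ix}$$
has real part greater than $c'/(2c_0)$ on $i[-\pi,\pi]$. This is possible because, for the uniform measure on $[-b,b]$ with $b>\pi$, the real part tends uniformly to $\pi/(2b)$ as $\varepsilon\to0$. Take $b$ close to π, then ε small, and then discretize.

For $\operatorname{Re}s\ge0$, Cauchy–Schwarz gives $\operatorname{Re}U\ge(\operatorname{Re}s+\varepsilon)|U|^2$. Hence $B=1/U-s$ is a real rational function, bounded on this half-plane, with $\operatorname{Re}B\ge\varepsilon$.

By partial fractions, $B$ belongs to the Banach algebra of Laplace transforms of $\mathbb C\delta_0\oplus L^1(0,\infty)$. Its spectrum there is the closure of its range on the half-plane. So $e^{-B}$ has spectral radius below 1, and $\sup_{t\ge0}\|e^{-tB}\|<\infty$.

The substitution $s=\lambda(1-z)$ maps this algebra contractively into power series, because $\|e^{-t\lambda(1-z)}\|_1=1$. Put
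$$\psi(z)=z\exp\big(-B(\lambda(1-z))/\lambda\big).$$
Then $\|\psi^j\|_1\le\|e^{-jB/\lambda}\|$. The right side is uniformly bounded and tends to 1 for each fixed $j$. By dominated convergence,
$$\limsup_{\lambda\to\infty}\|F\circ\psi-1\|_1<\gamma.$$

For $s$ in a small fixed complex neighbourhood of $i[-\pi,\pi]$, we have $\psi(e^{-s/\lambda})=e^{-\zeta}$ with $\lambda\zeta=1/U(s)+O(1/\lambda)$. By (2), $F(\psi(e^{-s/\lambda}))$ is analytic and $O(e^{-c'\lambda})$ there. Define
$$H(z)=F(\psi(z))-F(\psi(1))z.$$
Then $H(0)=1$, $H(1)=0$ and $\|H-1\|_1\le\gamma$.

Apply Cauchy's estimates to $H(z)/(1-z)$ and multiply by a smooth cutoff at scale $1/\lambda$. This gives a function $Q$ on the unit circle, with $C^2$ norm $O(\lambda^3e^{-c'\lambda})$, such that $H=(1-z)Q$ for $|\arg z|\le\pi/\lambda$. Its Fourier coefficients satisfy $\sum_j|Q_j|\le e^{-c\lambda}$. Finally,
$$\sum_jH_jG(n+j)=\sum_jQ_j\big(G(n+j)-G(n+j+1)\big).$$
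Take absolute values and sum over $n$. ∎

*Proof of Theorem 2.* For $M$ equally spaced levels, let $\gamma=1+(1-\mu)(M-1)$. Given $|y_n|\le\mu$, use the standard greedy rule [7]:
$$v_n=y_n-\sum_{j\ge1}H_ju_{n-j},\qquad q_n=\text{a level nearest to }v_n,\qquad u_n=v_n-q_n.$$
Starting from the zero state, induction gives $|u_n|\le1/(M-1)$. Sending the starting time to $-\infty$ along a subsequence gives a two-sided solution of $y-q=H*u$. By Lemma 3,
$$\Big|\sum_n(y_n-q_n)G(n)\Big|\le e^{-c\lambda}\|G'\|_1\qquad(G\in\mathcal B_\lambda).\tag{3}$$
In view of (1), it remains to choose $F$.

For (a), put $x=\pi/\sqrt\sigma$ and take
$$F(z)=\frac{\sinh x}{x}\sum_{j\in\mathbb Z}\frac{(-1)^j}{1+\sigma j^2}\big(1-z^{1+\sigma j^2}\big).$$
This is an infinite-order version of Güntürk's sparse filters [7]. The partial fraction expansions of $1/\sinh$ and $\coth$ give $F(0)=1$ and $\|F-1\|_1=\cosh x$. The derivative $F'(e^{-w})$ is a constant multiple of
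$$\sum_j(-1)^je^{-\sigma j^2w}=\sqrt{\frac{\pi}{\sigma w}}\sum_ke^{-\pi^2(k+1/2)^2/(\sigma w)},$$
where the equality is Jacobi's transformation. Since $F(1)=0$, integration along the segment from 0 to ζ proves (2) with $c_0=\pi^2/(8\sigma)$.

For (b), take $F(z)=(1-z)^2\exp(-2c_0z/(1-z))$ with $c_0\ge1$. This satisfies (2). In the unit disc, $|F|\le4e^{c_0}$ and $|F'|\le6c_0e^{c_0}$. Apply Cauchy–Schwarz and Parseval separately to the coefficients of index at most $c_0$ and to the rest. The result is $\|F\|_1\le C\sqrt{c_0}\,e^{c_0}$ with an absolute constant $C$. Thus $c_0=\log M-\frac12\log\log M-O_\mu(1)$ is allowed. Small $M$ are covered by enlarging $C_\mu$. ∎

We will use the following case: **for inputs bounded by $1/20$, inequality (3) holds with $q_n=\pm1$ and $c=1/5$.**

## 3. Reduction and geometry of a block

Write $h=h_{\mathcal A}\log2$.

**Proposition 4.** Let $0<c<h(\mu)$. There are integers $N=O(\lambda^2)$ with the following property. Suppose that $\tau=\tau(\lambda)\in(0,1/2]$ and $\log(1/\tau)=o(\lambda)$. Then, for large λ, there are $N$-periodic offsets $\xi_n\in[0,\tau]$ such that every measurable $y$ with $|y|\le\mu$ admits $q\in\mathcal A^{\mathbb Z}$ satisfying
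$$\Big|\int Gy-\sum_nq_nG(n+\xi_n)\Big|\le CN^2e^{-c\lambda}\|G'\|_1\qquad(G\in\mathcal B_\lambda).$$

This implies Theorem 1(a). Choose $c>\alpha\Omega\log2$, apply the proposition at $\lambda/\Omega$, and use (1). We obtain the error $2^{-\alpha\lambda}$ under every subexponentially small bound τ on the offsets. If no $\eta>0$ worked, there would be an increasing sequence $\lambda_k\ge k$ at which the bound $2^{-\lambda_k/k}$ fails. These bounds extend to a subexponentially small function τ, a contradiction.

Sections 3–5 prove the proposition. Fix $c_1\in(c,h(\mu))$. Choose $\mu'\in(\mu,1)$, a large integer $a$, and $\theta\in(0,1/2)$ so that
$$(1-5/a)\mu'>\mu,\qquad(1-5/a)h(\mu')>c_1,\qquad(1+2\theta)c<c_1.\tag{4}$$
Put $R=e^{c\lambda}$ and $\delta=1/(15a)$.

**Lemma 5 (localization).** There is $C_0=C_0(c,\theta)$ with the following property. Let $I$ be a bounded interval and $P=|I|+C_0\lambda^2$. To each bounded $g$ with spectrum in $[-b,b]$ one can assign, linearly, a $P$-periodic trigonometric polynomial $\tilde g$ with frequencies at most $b+\theta\pi/\lambda$, such that
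$$\sup_I|g-\tilde g|\le R^{-2}[g],\qquad\|\tilde g\|_\infty\le C[g].$$
Here $[g]=\sup_t|g(t)|\,(1+\operatorname{dist}(t,I)/P)^{-2}$.

*Proof.* Let $m=\lceil2c\lambda\rceil$ and $s=2m\lambda/(\theta\pi)$. Let $k$ be the probability density proportional to $(\sin(t/s)/(t/s))^{2m}$. Its spectrum lies in $[-\theta\pi/\lambda,\theta\pi/\lambda]$. Its normalizing integral is of order $s/\sqrt m$, so its mass outside $[-x,x]$ is at most $(s/x)^{2m-1}$.

Let $w$ be the convolution of $k$ with the indicator of the $es$-neighbourhood of $I$. Then $0\le w\le1$, and $1-w\le e^{1-2m}$ on $I$. At distance $x\ge2es$ from $I$, we have $w\le(2s/x)^{2m-1}$.

Choose $C_0$ so that $C_0\lambda^2\ge2es$, and set $\tilde g(t)=\sum_j(gw)(t+jP)$. Poisson summation gives the frequency bound. For $t\in I$ and $j\ne0$, we have $w(t+jP)\le(e|j|)^{1-2m}$. Since $e^{-2m}\le R^{-4}$, the first estimate follows. For arbitrary $t$, at most three of the points $t+jP$ lie within distance $P$ of $I$. The tail bound controls the others, which gives the second estimate. ∎

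Choose $C_1\ge C_0$ with $(1+2\theta)c(1+2C_0/C_1)<c_1$, and put
$$\ell=a\Big\lceil\frac{\lambda}{\sqrt{\log\lambda}}\Big\rceil,\qquad T=\Big\lceil\frac{C_1\lambda^2}{\ell}\Big\rceil,\qquad N=T\ell,\qquad P=N+C_0\lambda^2.$$
Divide the *block* $[0,N)$ into $T$ consecutive *cells* of length ℓ.

Let $V$ be the space of real $P$-periodic trigonometric polynomials with frequencies at most $(1+\theta)\pi/\lambda$. Its dimension is $D=O(\lambda)$. We use two norms:
$$|g|_P^2=\int_0^Pg^2,\qquad\|g\|^2=\int_0^Ng^2+R^{-2}|g|_P^2.$$
**Inner products and volumes in $V$ refer to $\|\cdot\|$.** Note that $\|g\|_\infty\le\sqrt{D/P}\,|g|_P\le|g|_P$. Both $2^T$ and $(e^{o(\lambda)})^D$ are $e^{o(N)}$.

For a set $S$ of cells, let $Q_S$ be the matrix of the form $\int_Sg^2$ in a $|\cdot|_P$-orthonormal basis. Put
$$L(S)=\tfrac12\log\det(I+R^2Q_S).$$
The next lemma is where the sharp constant enters. It says that each omitted cell costs no more volume than that cell can supply in entropy.

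**Lemma 6.** If $S$ omits $k$ cells, then $L(\mathrm{all})-L(S)\le c_1\ell k$.

*Proof.* By translation invariance, any $j$ consecutive cells have the same value $L_j$. Apply Lemma 5 to their union $I$. The kernel of $g\mapsto\tilde g$ in $V$ has codimension at most
$$(1+2\theta)(j\ell+C_0\lambda^2)/\lambda+1.$$
On this kernel, $\int_Ig^2\le NR^{-4}|g|_P^2\le R^{-2}|g|_P^2$. All eigenvalues of $Q_I$ are at most 1, so the min–max principle gives
$$L_j\le(1+2\theta)c(j\ell+C_0\lambda^2)+O(\lambda).\tag{5}$$

The function $L$ is submodular, because $\log\det(X+Y)-\log\det X$ decreases with $X\succ0$ when $Y\succeq0$. In particular, $d_j=L_j-L_{j-1}$ is nonincreasing.

Add the cells in any order, and let $\Delta_i$ be the increment of $L$ when cell $i$ is added. Submodularity gives $L(S)\ge\sum_{i\in S}\Delta_i$. Hence
$$L(\mathrm{all})-L(S)\le\sum_{i\notin S}\Delta_i.$$
Use the order $s,s+1,\dots,T,s-1,\dots,1$, with $s$ uniform in $\{1,\dots,T\}$. Then $\Delta_i=d_{i-s+1}$ if $s\le i$, and $\Delta_i=d_{T-i+1}$ otherwise. By (5) and the choice of $C_1$,
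$$\mathbb E\Delta_i=\frac{L_i+(T-i)d_{T-i+1}}T\le\frac{L_i+L_{T-i}}T\le c_1\ell.\qquad∎$$

Put $A=e^{5\ell}\lambda/\tau$. Then $N^5\le A=e^{o(\lambda)}$. For $g\in V$ we use the following terms.

- The polynomial $g$ is *tame* if $\|g\|_\infty\le R^2$.
- A cell is *large* if $|g|>A$ somewhere in it. Let $k(g)$ be the number of large cells.
- An integer $n$ is *steep* if $g$ is monotone and $|g|\ge\lambda/\tau$ on $[n,n+\tau]$.

Let $n$ be steep, $G'=g$, and ξ uniform on $[0,\tau]$. Van der Corput's first derivative estimate gives
$$\big|\mathbb Ee^{isG(n+\xi)}\big|\le\frac4{|s|\lambda}\qquad(s\ne0).\tag{6}$$

**Lemma 7.** Uniformly over tame $g$, all but $o(N)$ of the integers in large cells are steep.

*Proof.* Let $r=\lceil3c\lambda/\log\lambda\rceil$, so that $r=o(\ell)$ and $r!\ge R^2$. Suppose that a cell contains $r$ integers $n$ for which $|g|<\lambda/\tau$ somewhere on $[n,n+\tau]$. Interpolate $g$ at these $r$ points by an algebraic polynomial.

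The points are $1/2$-separated. Therefore the absolute values of the Lagrange basis polynomials sum to at most $(4\ell)^{r-1}/(r-1)!\le e^{4\ell}$ on the cell. By Bernstein's inequality, the interpolation remainder is at most $R^2(2\pi\ell/\lambda)^r/r!\le1$. Thus the cell is not large.

Also, $g'$ has at most $D$ sign changes in the block. The total number of exceptions is at most $rT+D=o(N)$. ∎

Define the Gaussian weight $\Gamma(g)=\exp\big(-|g|_P^2/(2N^{10}R^2)\big)$.

**Lemma 8.** Let $\Phi:V\to[0,1]$ be measurable. If $\Phi(g)\le e^{-c_1\ell k(g)+o(N)}$ uniformly over tame $g$, then $\int_V\Phi\Gamma\le e^{o(N)}$.

*Proof.* Consider those $g$ whose set of non-large cells is $S$. They satisfy $\int_Sg^2\le NA^2$, and so
$$\Gamma(g)\le e^{1/2}\exp\left(-\frac{\int_Sg^2+R^{-2}|g|_P^2}{2NA^2}\right).$$
The right side has integral $e^{1/2}(2\pi NA^2)^{D/2}e^{L(\mathrm{all})-L(S)}$. Apply Lemma 6 and sum over the $2^T$ choices of $S$. This bounds the contribution of the tame polynomials.

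For the others, $\Gamma\le e^{-R^2/(4N^{10})}\Gamma^{1/2}$. Since $\int\Gamma^{1/2}=e^{O(N)}$, their contribution tends to zero. ∎

## 4. The words of a block fill a ball

Assign roles to the integers according to their residues modulo $a$.

| Residues | Role | Symbols |
|---|---|---|
| 0 | reserved for ΣΔ | chosen in Section 5 |
| 1, 2 | smoothing pair | $(1,-1)$ or $(-1,1)$ |
| 3, 4 | switch pair | $(1,-1)$ or $(-1,1)$ |
| $5,\dots,a-1$ | main positions | elements of $\mathcal A$ |

Set $\xi_n=0$ at residues 0, 2 and 4. At the other positions of the block, choose $\xi_n$ independently and uniformly in $[0,\tau]$. Write $t_n=n+\xi_n$.

A *type* specifies how often each letter occurs at the main positions of a cell. It is *admissible* if it has at least $e^{c_1\ell}$ arrangements. A *class* ω assigns an admissible type to each cell. There are at most $(\ell+1)^{|\mathcal A|T}=e^{o(N)}$ classes.

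A *word of class ω* fills all nonreserved positions according to the table and these types. All words of one class have the same sum.

For symbols $x$ on any subset of the block, define $W(x)\in V$ by
$$\langle W(x),g\rangle=\sum_nx_nG(t_n),\qquad G(t)=\int_0^tg.$$
This is linear in $x$, and $\|W(x)\|\le N^{3/2}$ when all $|x_n|\le1$.

Choose orthonormal coordinates in $V$ in which $R^{-2}|g|_P^2=\sum_jg_j^2/R_j^2$. Then $1\le R_j\le2R$. Put $\|v\|_*^2=\sum_jR_j^2v_j^2$, so that
$$|\langle v,g\rangle|\le\|v\|_*\,|g|_P/R.\tag{7}$$

**Proposition 9.** The offsets can be chosen so that the following holds. Every class ω has a point $v_\omega\in V$ such that, whenever $\|w\|\le e^{-2\delta\lambda}$, some word $x$ of class ω satisfies
$$\|W(x)-v_\omega-w\|_*\le2N.$$

We prove this in five steps. All estimates are uniform in ω.

### Step 1. The main positions have almost full entropy

Let $x$ be a uniformly random arrangement of class ω on the main positions. Put $\Phi_\omega(g)=\mathbb E_xe^{i\langle W(x),g\rangle}$, and let $x'$ be an independent copy of $x$. By (6),
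$$\mathbb E_\xi|\Phi_\omega(g)|^2\le\mathbb E_{x,x'}\,(C/\lambda)^{\#\{n\text{ steep}\,:\,x_n\ne x'_n\}}.$$
Each possible restriction of $x'$ to the large cells has probability at most $e^{-c_1\ell k(g)}$. Fix $x$ and sum over these restrictions. For tame $g$, Lemma 7 gives
$$\mathbb E_\xi|\Phi_\omega(g)|^2\le e^{-c_1\ell k(g)}(1+C/\lambda)^N|\mathcal A|^{o(N)}.$$
By Lemma 8 and the bound on the number of classes, we can fix the main offsets so that
$$\sum_\omega\int_V|\Phi_\omega|^2\,\Gamma\le e^{o(N)}.\tag{8}$$

### Step 2. The smoothing pairs give Fourier decay

Orient the smoothing pairs independently and uniformly. The characteristic function of their contribution to $W$ is
$$\Psi(g)=\prod_{n\equiv1\ (\mathrm{mod}\ a)}\cos\phi_n(g),\qquad\phi_n(g)=G(t_n)-G(n+1).$$
We claim that there are a constant $\kappa>0$ and a choice of their offsets such that
$$|\Psi|\le e^{-\kappa N}\quad\text{on}\quad\mathcal D=\{g:|g|_P\le NR,\ \|g\|\ge e^{\delta\lambda}\}.\tag{9}$$

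Every $g\in\mathcal D$ is tame and has $\sup_{[0,N]}|g|\ge e^{\delta\lambda/2}$. By Bernstein's inequality, a Taylor polynomial of degree $d=O(\lambda)$ approximates $g$ within 1 on the block.

We use Remez's inequality in the following form. If a polynomial of degree $d$ is bounded by 1 on an interval outside a subset of relative measure $s\le1/2$, then it is bounded by $e^{3d\sqrt s}$ on the whole interval. So, if the large cells form a fraction $s\le1/2$ of the block,
$$e^{\delta\lambda/2}-1\le(A+1)e^{3d\sqrt s}.$$
Since $A=e^{o(\lambda)}$, that fraction is always at least a constant $s_0>0$. By Lemma 7, at least $m=\lfloor s_0N/(2a)\rfloor$ smoothing pairs begin at a steep integer.

Choose an $N^{-2}$-net contained in $\mathcal D$, for the norm $|\cdot|_P$, with at most $(3N^3R)^D\le e^{C_2N}$ points. For each net point select $m$ steep pairs.

By (6) and Weyl's criterion, their phases tend to the uniform distribution modulo π, uniformly in the net point and the pair. For fixed small ε and large λ, each phase is therefore within $2\varepsilon$ of $\pi\mathbb Z$ with probability at most $2\varepsilon$. The phases are independent. The probability that at least half of them are so close is at most $2^m(2\varepsilon)^{m/2}$.

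Choose ε so that this is at most $e^{-2C_2N}$. We can then fix offsets for which it happens at no net point. Replacing $g$ by a nearest net point changes each phase by at most $N^{-2}$. Hence $|\Psi|\le(\cos\varepsilon)^{m/2}$ on $\mathcal D$, which proves (9).

### Step 3. Many small boxes are almost covered

Let $Z$ have independent centred Gaussian coordinates with variances $R_j^{-2}$. Let $p$ be the density of $W(x)+Z$, where $x$ now fills the main positions and the smoothing pairs at random. Then
$$|\hat p(g)|^2=|\Phi_\omega(g)|^2\,|\Psi(g)|^2\,e^{-|g|_P^2/R^2}.$$
By (8), $\|p\|_2^2\le e^{o(N)}$.

Set $b_j=\min(e^{\delta\lambda},NR_j)$. We use the de la Vallée Poussin kernel
$$\chi(t)=\frac{\sin(Dt)\sin((D+1)t)}{\pi Dt^2}.$$
Its Fourier transform takes values in $[0,1]$, equals 1 on $[-1,1]$, and vanishes outside $[-2D-1,2D+1]$. Cauchy–Schwarz gives $\|\chi\|_1\le\sqrt{1+1/D}$.

Let $u$ be the convolution of $p$ with $\prod_jb_j\chi(b_jv_j)$. Then $\|u\|_1\le2$ and $\|u\|_2\le\|p\|_2$.

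If some $|g_j|>b_j$, then either $|g|_P>NR$ or $g\in\mathcal D$. In both cases
$$|\Psi(g)|^2e^{-|g|_P^2/R^2}\le e^{-2\kappa N}\Gamma(g).$$
Plancherel's theorem and (8) give
$$\|p-u\|_2^2\le e^{-2\kappa N+o(N)}.\tag{10}$$

Let $\rho_j=1/(N^2b_j)$ and $\Pi=\prod_j[-\rho_j,\rho_j]$. The function $u$ is entire, so
$$\sup_{w\in\Pi}|u(v+w)-u(v)|\le\Theta(v):=\sum_{\nu\ne0}\frac{\rho^\nu}{\nu!}|\partial^\nu u(v)|,$$
where ν runs over multi-indices. Bernstein's inequality in $L^1$, applied in each coordinate, yields
$$\|\Theta\|_1\le2\big(e^{D(2D+1)/N^2}-1\big)=o(1).$$

The cube $B=[-N^2,N^2]^D$ has volume $e^{o(N)}$ and carries $1-o(1)$ of the mass of $p$. Thus (10) implies $\int_B(|u|-\Theta)\ge1/2$. Put $p_0=1/(4\operatorname{vol}B)$, and define
$$\mathcal C_\omega=\{v\in B:|u(v)|-\Theta(v)\ge p_0\},\qquad\mathcal U_\omega=\{v:|p(v)-u(v)|>p_0/2\}.$$
Then $\int_{\mathcal C_\omega}|u|\ge1/4$. By Cauchy–Schwarz and (10), there is $\beta=e^{-o(N)}$, independent of ω, such that
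$$\operatorname{vol}\mathcal C_\omega\ge\beta\operatorname{vol}(2B),\qquad\operatorname{vol}\mathcal U_\omega\le e^{-2\kappa N+o(N)}.\tag{11}$$

On $(\mathcal C_\omega+\Pi)\setminus\mathcal U_\omega$ we have $p\ge p_0/2$. On the other hand, $p(v)\le(2R)^D\max_xe^{-\|v-W(x)\|_*^2/2}$, and $(2R)^D=e^{O(N)}$. Therefore
$$v\in(\mathcal C_\omega+\Pi)\setminus\mathcal U_\omega\quad\Longrightarrow\quad\|v-W(x)\|_*\le N\ \text{ for some such }x.\tag{12}$$
The sets $\mathcal C_\omega$ and $\mathcal U_\omega$ do not depend on the switch offsets.

### Step 4. The switches avoid the exceptional sets

Let $\mathcal N=(N^4R)^{-1}\mathbb Z^D\cap2B$, so that $|\mathcal N|\le e^{C_3N}$. Fix an integer $J$ with $J\kappa>C_3+3$. Distribute the switch pairs cyclically among $J$ groups. Each group has at least $\ell/(2aJ)$ pairs in every cell.

A *move* is the difference of two orientations of one group. Put $\Delta=T+\log(J/\beta)=o(N)$. Call a move *rich* if, in every set of $k$ cells, it reverses at least $\ell k/(8aJ)-\Delta$ pairs.

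If $X$ is binomial with parameters $n$ and $1/2$, then
$$\mathbb P(X\le n/4-\Delta)\le e^{n/4-\Delta}\,\mathbb Ee^{-X}\le e^{-\Delta}.$$
So, starting from any orientation of a group, the fraction of new orientations that give a non-rich move is at most
$$2^Te^{-\Delta}<\beta/J.\tag{13}$$

Let $Z_1,\dots,Z_J$ be independent copies of $N^{-5}Z$, also independent of the offsets. Their characteristic function is Γ. For a fixed rich move $d$ and tame $g$, Lemma 7 shows that at least $\ell k(g)/(8aJ)-o(N)$ of the reversed pairs begin at a steep integer. Since $4/\lambda\le e^{-8aJc_1}$, estimate (6) gives
$$\big|\mathbb E_\xi e^{i\langle W(d),g\rangle}\big|\le e^{-c_1\ell k(g)+o(N)}.$$
By Lemma 8 and Fourier inversion, $W(d)+Z_j$ has density at most $e^{o(N)}$. By (11), for fixed $v$ and ω,
$$\mathbb P\big(v-W(d)-Z_j\in\mathcal U_\omega\big)\le e^{-\kappa N}.$$

These events are independent for moves in different groups. There are at most $3^N$ tuples of moves and $e^{o(N)}$ classes. By the union bound and the choice of $J$, the following holds with probability tending to 1:

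> **(★)** For every ω, every $v\in\mathcal N$, and all rich moves $d_1,\dots,d_J$ in the respective groups, some $j$ satisfies $v-W(d_j)-Z_j\notin\mathcal U_\omega$.

Also, $\|Z_j\|_*\le N^{-4}$ for all $j$ with probability tending to 1. Fix switch offsets and vectors $Z_j$ with both properties.

### Step 5. One ball is completely covered

Fix ω. For each orientation $b$ of all the switch pairs, $\mathcal C_\omega+W(b)\subset2B$. By (11) and averaging, there is $v_\omega\in2B$ for which
$$\mathcal F=\{b:v_\omega-W(b)\in\mathcal C_\omega\}$$
has density at least β among all orientations.

The $j$-th fibre through $b$ consists of the orientations that agree with $b$ outside group $j$. The points of $\mathcal F$ whose $j$-th fibre meets $\mathcal F$ with density below $\beta/J$ have total density below $\beta/J$. Hence some $b\in\mathcal F$ has all $J$ fibre densities at least $\beta/J$.

By (13), there are rich moves $d_j$ with $b+d_j\in\mathcal F$ for every $j$. Write $v^0=v_\omega-W(b)\in B$. Then
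$$v^0-W(d_j)\in\mathcal C_\omega\qquad(1\le j\le J).$$

Let $\|w\|\le e^{-2\delta\lambda}$. Choose $v\in\mathcal N$ with $\|v-v^0-w\|_*\le2\sqrt D\,N^{-4}$. The box Π contains both $\{\|\cdot\|\le N^{-2}e^{-\delta\lambda}\}$ and $\{\|\cdot\|_*\le N^{-3}\}$. So each of $w$, $v-v^0-w$ and $Z_j$ lies in $\frac13\Pi$, and
$$v-W(d_j)-Z_j\in\mathcal C_\omega+\Pi\qquad(1\le j\le J).$$
By (★), one of these points lies outside $\mathcal U_\omega$. Apply (12) to it, and complete the resulting $x$ with the switch orientation $b+d_j$. This word has $W$-image within $\|\cdot\|_*$-distance $N+o(1)$ of $v_\omega+w$. Proposition 9 follows. ∎

## 5. Proof of Proposition 4

Extend the offsets, cells and blocks periodically. Let $|y|\le\mu$.

**Choosing the classes.** Each cell has $\ell'=(1-5/a)\ell$ main positions. For $|m|\le\mu'$, round a maximum-entropy distribution with mean $m$ to a type of length $\ell'$. Its sum is within $|\mathcal A|$ of $m\ell'$. It has at least $\exp(\ell'(h(\mu')-o(1)))$ arrangements, so it is admissible by (4).

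Choose types cell by cell, moving away from 0 in both directions. In each cell, aim at the integral of $y$ over that cell plus the error carried over so far. By (4), the required mean lies in $[-\mu',\mu']$. The carried error therefore stays at most $|\mathcal A|$.

This assigns a class to every block. In each block, take the word $x^0$ given by Proposition 9 for $w=0$. The signed measure
$$\nu=y\,dt-\sum_{n\notin a\mathbb Z}x_n^0\,\delta_{t_n}$$
has a primitive bounded by $3\ell$.

**Steering with the reserved symbols.** For $G\in\mathcal B_\lambda$, we have $\|G\|_1\le a\sum_n|G(an)|+a\|G'\|_1$. Together with Bernstein's inequality, this gives
$$\Big|\int G\,d\nu\Big|\le3\ell\|G'\|_1\le\frac{6\pi a\ell}{\lambda}\sum_n|G(an)|.$$
By Hahn–Banach, there is a sequence $z$ with $\|z\|_\infty\le6\pi a\ell/\lambda=o(1)$ such that
$$\int G\,d\nu=\sum_nz_nG(an)\qquad(G\in\mathcal B_\lambda).$$
Apply the one-bit case of (3) to $z$ and to $G(a\,\cdot)\in\mathcal B_{\lambda/a}$. We obtain signs $q_{an}$ with
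$$\Big|\int G\,d\nu-\sum_nq_{an}G(an)\Big|\le e^{-3\delta\lambda}\|G'\|_1.$$
By Hahn–Banach again, there is a function $r$ with $\|r\|_\infty\le e^{-3\delta\lambda}$ such that
$$\int G\,d\nu-\sum_nq_{an}G(an)=\int G'r\qquad(G\in\mathcal B_\lambda).\tag{14}$$

**Removing the residual.** Translate block $k$ to $[0,N)$, and define $w_k\in V$ by
$$\langle w_k,g\rangle=\int_0^Ng(t)\,r(t+kN)\,dt.$$
Then $\|w_k\|\le\sqrt N\,e^{-3\delta\lambda}\le e^{-2\delta\lambda}$. In this block, replace $x^0$ by the word $x$ of the same class that Proposition 9 gives for $w_k$. These words and the reserved signs form $q$.

For continuous $g$, put
$$\Lambda_k(g)=\int_0^Ng(t)\,r(t+kN)\,dt-\sum_n(x_n-x_n^0)\int_0^{t_n}g.$$
The words $x$ and $x^0$ have the same sum. Hence (14) gives
$$\int Gy-\sum_nq_nG(t_n)=\sum_k\Lambda_k(g_k),\qquad g_k=G'(\cdot+kN).$$

We always have $|\Lambda_k(g)|\le3N^2\sup_{[0,N]}|g|$. For $g\in V$, Proposition 9 and (7) give $|\Lambda_k(g)|\le4N|g|_P/R$. Write $g_k=\tilde g_k+(g_k-\tilde g_k)$ as in Lemma 5, with $\tilde g_k\in V$. It follows that
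$$|\Lambda_k(g_k)|\le CN^2R^{-1}[g_k].$$
Finally, since $P\le2N$,
$$\sum_k[g_k]\le C\sum_k\sup_{[kN,(k+1)N]}|G'|\le C\big(N^{-1}\|G'\|_1+\|G''\|_1\big)\le C\|G'\|_1.$$
This proves Proposition 4, and with it Theorem 1(a). ∎

## 6. Proof of Theorem 1(b)

We adapt the counting argument of Krahmer and Ward [11]. Fix $0<s<\mu/4$. Choose a real Schwartz function χ with spectrum in $[-\pi,\pi]$ such that $\chi(0)=1$ and $\chi((1+s)k)=0$ for all integers $k\ne0$. A sinc function multiplied by a narrowband Schwartz function will do. Choose $b>0$, depending only on $s$, with
$$b\sum_k|\chi(t-(1+s)k)|\le s\quad\text{for all }t.$$

Fix λ, the offsets and the kernel, and suppose that $E(\lambda,\xi)<\varepsilon\le s$. For large $L$, consider the functions
$$f(t)=\mu-s+\sum_{0\le k\le L/(1+s)}a_k\,\chi(t-(1+s)k),\qquad a_k\in4\varepsilon\mathbb Z\cap[-b,b].$$
They belong to $\mathcal X_\mu$, are bounded below by $\mu-2s$, and are $4\varepsilon$-separated on $[0,L]$. There are at least $(b/4\varepsilon)^{L/(1+s)}$ of them. Encode each one with error below ε.

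There is an integer $m$, independent of $L$, such that the symbols with $-m\le n\le\lambda L+m$ determine the reconstruction on $[0,L]$ within ε. Distinct functions therefore have distinct strings in this range.

Integrating the reconstruction over $[0,L]$ gives
$$\sum_{0\le n\le\lambda L}q_n\ge(\mu-3s)\lambda L-O(1)\qquad(L\to\infty).$$
So each string has mean at least $\mu-4s$ when $L$ is large. Counting types, there are at most $2^{\lambda Lh_{\mathcal A}(\mu-4s)+o(L)}$ such strings. Letting $L\to\infty$, we obtain
$$\log_2\frac b{4\varepsilon}\le(1+s)\,\lambda\,h_{\mathcal A}(\mu-4s).$$
The constant $b$ depends only on $s$, and $s$ can be taken arbitrarily small. This proves Theorem 1(b). ∎
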